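\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{st}{9pt}{9pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{st}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\ $\blacksquare$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\phi}{\varphi}

\begin{document}

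\begin{center}
{\Large\bf Hyperk\"ahler manifolds\\ dominated by complex tori}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.75\linewidth}
A Kummer surface can be dominated by a simple complex torus. We ask in
which dimensions a hyperk\"ahler manifold $X$ can have this property,
and prove that $\dim_\C X$ must be a power of 2. Among the known
deformation types, we exclude both of O'Grady's types, the generalized
Kummer types of dimension greater than 4, and all the types $K3^{[n]}$
other than $n=1,2,4,\dots,512$. The remaining cases of dimension
greater than 2 are not decided here. More generally, if an arbitrary
torus dominates a projective $X$ of dimension $2n$, then the
transcendental rank of $X$ is at most $2a+5$, where $2^a$ is the
largest power of 2 dividing $n$. For odd $n$ we determine exactly which
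rational transcendental Hodge structures occur.
\end{minipage}}

\tableofcontents

\section{Introduction}

In this paper a {\bf hyperk\"ahler manifold} is a simply connected
compact K\"ahler manifold whose holomorphic 2-forms are the multiples
of one symplectic form. A manifold $A$ {\bf dominates} $X$ if there is
a dominant meromorphic map $A\dashrightarrow X$. A compact complex
torus is {\bf simple} if it has no subtori other than 0 and itself.

\subsection{An overview}

\subsubsection{Domination by tori}

Let $B$ be a two-dimensional torus. It dominates its Kummer surface
$\Km(B)$. The power $B^n$ dominates two hyperk\"ahler manifolds of
dimension $2n$, the Hilbert scheme $\Km(B)^{[n]}$ and the generalized
Kummer variety of $B$ (\cite{B}). For $n=1$ the torus can be simple,
whereas for $n>1$ these constructions start from a product.

Domination by simple abelian varieties is the subject of Problem 12 in
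the list of Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder
(\cite{Pr}). A dominant map from a torus need not be a quotient map,
and its degree is not bounded. Results on finite quotients of tori
therefore do not answer the question. We make no assumptions on the
degree, the monodromy or the indeterminacy locus of the map.

\subsubsection{Simple tori}

\begin{theorem}\label{A}
Let $X$ be a hyperk\"ahler manifold of dimension $2n\geq4$ which is
dominated by a simple torus. Then $X$ is projective, $n=2^a$ for an
integer $a$, and $b_2(X)\geq 2a+3$. If $X$ is of a known deformation
type, then this type is $\Kum_2$, or $K3^{[n]}$ with $n=2^a\leq512$.
\end{theorem}

\begin{pf}
See Theorems \ref{simple} and \ref{known}.
\end{pf}

Thus there are no examples, of any deformation type, in dimensions
$6,10,12,14,18,\dots$. This falls short of a full classification. For
the ten deformation types named in Theorem \ref{A} we neither construct
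nor exclude such maps.

\subsubsection{Arbitrary tori}

For a projective hyperk\"ahler manifold or an abelian surface $X$,
let $T(X)\subset H^2(X,\Q)$ be the transcendental part of the
cohomology. Its dimension is $b_2(X)-\rho(X)$, where $\rho$ is the
Picard number.

\begin{theorem}\label{B}
Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$, and
$2^a$ the largest power of 2 dividing $n$. Any dominant meromorphic map
from a torus to $X$ factors through an abelian variety of dimension
$2n$ whose simple factors are factors of the Kuga--Satake variety of
$T(X)$. If such a map exists, then
\[ b_2(X)-\rho(X)\leq 2a+5. \]
\end{theorem}

\begin{pf}
See Lemma \ref{reduce}, Corollary \ref{KS} and Proposition \ref{div}.
\end{pf}

For example, a projective manifold of type $K3^{[n]}$ with $\rho=1$ is
not dominated by a torus unless $512$ divides $n$. One of type $\Kum_n$
with $\rho=1$ is not dominated by a torus unless $n$ is even. For OG6
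one needs $\rho\geq3$, and for OG10 one needs $\rho\geq19$.

For odd $n$ the Hodge-theoretic answer is complete.

\begin{theorem}\label{C}
Let $X$ be a projective hyperk\"ahler manifold of dimension $2n$.
\begin{description}
\item[(i)] If $n$ is odd and a torus dominates $X$, then $T(X)$ is
Hodge isometric to $T(B)$ for an abelian surface $B$. Every abelian
surface occurs in this way, for every odd $n$.
\item[(ii)] Suppose that $X$ is of type $K3^{[n]}$, $n\geq 2$, and that
the {\it integral} transcendental lattices of $X$ and of an abelian
surface $B$ are Hodge isometric. Then $B^n$ dominates $X$. Such a
surface $B$ exists whenever $\rho(X)\geq20$.
\end{description}
\end{theorem}

\begin{pf}
See Theorems \ref{odd} and \ref{converse}.
\end{pf}

\subsection{Clifford modules: an introduction}

The main tool is due to Soldatenkov and Verbitsky (\cite{SV}). They
consider linear spaces of 2-forms in which the degenerate members form
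a quadric and have half the maximal rank, and show that such a space
gives rise to a Clifford module. They use this to bound the dimension
of trianalytic tori. The closest earlier result is in \cite{V2}, where
Verbitsky gives an exponential lower bound on the dimension of a torus
symplectically embedded in the general member of a family of
hyperk\"ahler manifolds. Related arguments with Kuga--Satake varieties
appear in \cite{GV} and \cite{KSV}.

We apply this tool to a meromorphic map $A\dashrightarrow X$. Pullback
by such a map is not multiplicative in general, but it is multiplicative
on transcendental classes. When $\dim A=\dim X$, the relations in the
cohomology ring of $X$ then give an action of the whole even Clifford
algebra of $T(X)$ on $H_1(A,\Q)$, with no genericity assumption on $X$.
This action is rational, and the complex structure of $A$ belongs to
its real span. Consequently every submodule defines a subtorus. If $A$
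is simple, so is the module, and this bounds $\dim A$ from above as
well as from below.

For K3 surfaces, the relation between large Picard number and abelian
surfaces was studied by Morrison (\cite{Mo}) and Ma (\cite{Ma}).
Theorem \ref{C} (ii) is deduced from their results. Kamenova and Kumar
(\cite{KK}) extend Morrison's theorem to higher dimensions in terms of
correspondences.

\subsection{Contents}

\begin{itemize}
\item Section \ref{s2} lists the standard facts on hyperk\"ahler
manifolds and Clifford algebras which we use.
\item In Section \ref{s3} we study a dominant map from a torus: its
fibers, its action on cohomology and its ramification.
\item In Section \ref{s4} we construct the Clifford action and prove
Theorem \ref{B}.
\item Section \ref{s5} treats simple tori.
\item Section \ref{s6} treats abelian surfaces and their powers.
\end{itemize}

\section{Hyperk\"ahler manifolds and Clifford algebras}\label{s2}

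\subsection{The second cohomology}

Let $X$ be a hyperk\"ahler manifold of dimension $2n$, with symplectic
form $\sigma$ and Beauville--Bogomolov form $q$.

\begin{theorem}[\cite{F}, \cite{V1}]\label{fujiki}
For $t\in H^2(X,\C)$ one has $\int_Xt^{2n}=c_Xq(t)^n$, with a constant
$c_X>0$. If $q(t)=0$, then $t^{n+1}=0$.
\end{theorem}

\begin{definition}
The {\bf transcendental part} $T(X)$ is the smallest rational Hodge
substructure of $H^2(X,\Q)$ whose complexification contains $\sigma$.
We put $T_\Z(X)=T(X)\cap H^2(X,\Z)$. The same notation is used for
abelian surfaces, with the intersection form in place of $q$.
\end{definition}

If $X$ is projective, then $T(X)$ is the orthogonal complement of the
N\'eron--Severi group. In this case $q$ is non-degenerate on $T(X)$, of
signature $(2,r-2)$, where $r=\dim T(X)$. The real and imaginary parts
of $\sigma$ have positive square.

The {\bf known deformation types} are $K3^{[n]}$ and $\Kum_n$, of
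dimension $2n$, and O'Grady's types OG6 and OG10, of dimensions 6 and
10. Let $U$ be the hyperbolic plane. For $n\geq2$, the lattices
$H^2(X,\Z)$ of the first two series, computed in \cite{B}, embed into
unimodular lattices as follows:
\begin{equation}\label{lattices}
\begin{aligned}
K3^{[n]}:&\quad U^3\oplus E_8(-1)^2\oplus\langle2-2n\rangle
 \ \subset\ U^4\oplus E_8(-1)^2,\\
\Kum_n:&\quad U^3\oplus\langle-2-2n\rangle\ \subset\ U^4.
\end{aligned}
\end{equation}

\subsection{Clifford algebras}

Let $(T,q)$ be a non-degenerate quadratic space over $\Q$, of dimension
$r\geq2$. We write $\Cl(T)$ for its Clifford algebra, with relations
$t^2=q(t)$, and $\Cl^+(T)$ for the even part.

\begin{theorem}[\cite{L}, Chapter V]\label{cliff}\leavevmode
\begin{description}
\item[(i)] If $q(t_0)\neq0$, then $t\mapsto t_0^{-1}t$ identifies the
Clifford algebra of $(t_0^\perp,-q/q(t_0))$ with $\Cl^+(T)$.
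\item[(ii)] For odd $r$, the algebra $\Cl^+(T)$ is central simple of
degree $2^{(r-1)/2}$.
\item[(iii)] For even $r$, it is either a central simple algebra of
degree $2^{r/2-1}$ over a quadratic field, or a product of two central
simple $\Q$-algebras of this degree. The product of the vectors of an
orthogonal basis acts on the two simple modules of $\Cl^+(T)\otimes\C$
by opposite non-zero scalars.
\item[(iv)] Each simple factor of $\Cl^+(T)$ is a tensor product of
quaternion algebras over its center.
\item[(v)] If $T$ is an orthogonal sum of hyperbolic planes and copies
of $\langle-1\rangle^8$, then
$\Cl^+(T)\cong\Mat_{2^{r/2-1}}(\Q)\times\Mat_{2^{r/2-1}}(\Q)$.
\end{description}
\end{theorem}

\begin{claim}\label{modules}
The $\Q$-dimension of a simple $\Cl^+(T)$-module is a power of 2, and is
at most $2^{\lfloor r/2\rfloor+1}$.
\end{claim}

\begin{pf}
A tensor product of quaternion algebras over a number field has index 1
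or 2, by the Albert--Brauer--Hasse--Noether theorem. A central simple
$K$-algebra of degree $d$ and index $e$ has a unique simple module, of
$\Q$-dimension $de[K:\Q]$. Now apply Theorem \ref{cliff} (ii)--(iv).
\end{pf}

\section{Meromorphic maps from tori}\label{s3}

In this section $X$ is a hyperk\"ahler manifold of dimension $2n$, not
necessarily projective, $A$ is a torus, and $\phi:A\dashrightarrow X$ is
dominant. Choose a composition $\pi:\Gamma\to A$ of blow-ups with smooth
centers such that $f=\phi\circ\pi$ is holomorphic. Holomorphic forms are
bimeromorphic invariants, so
\begin{equation}\label{forms}
 f^*\sigma=\pi^*\sigma_A
\end{equation}
for a translation invariant holomorphic 2-form $\sigma_A$ on $A$.

\subsection{The fibers}

\begin{lemma}\label{reduce}
The map $\phi$ factors through a quotient torus $A/A_0$ of dimension
$2n$. This quotient is an abelian variety if and only if $X$ is
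projective. If $A$ is simple, then $A_0=0$.
\end{lemma}

\begin{pf}
The kernel of $\sigma_A$ is a subspace $W$ of the Lie algebra of $A$. On
the dense open set where $\phi$ is a holomorphic submersion, we have
$\ker d\phi=W$. In particular $W$ has codimension $2n$.

Let $x$ be a general point of $A$, and $Y$ the closure of the fiber of
$\phi$ through $x$. This is an analytic subset of dimension $\dim W$. It
contains $x+\exp(w)$ for small $w\in W$, and hence for all $w\in W$, by
the identity theorem. The closure of the group $A_0=\exp(W)$ therefore
has real dimension at most $\dim_\R W$. It follows that $A_0$ is a
subtorus. The graph of $\phi$ is invariant under small translations
from $A_0$, hence under all of them, and $\phi$ descends to $A/A_0$.

The resulting map is generically finite, so $A/A_0$ and $X$ have the
same algebraic dimension. Both are K\"ahler, and a K\"ahler Moishezon
manifold is projective. The last assertion holds because $A_0\neq A$.
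\end{pf}

From now on we assume that $\dim A=2n$. Then $\sigma_A$ is symplectic.

\subsection{Transcendental classes}

Put $V=H_1(A,\Q)$. This is a vector space of dimension $4n$, and
$H^*(A,\Q)=\Lambda^*V^*$.

\begin{proposition}\label{pullback}
There is a morphism of Hodge structures $T(X)\to\Lambda^2V^*$,
$t\mapsto\omega_t$, with $\omega_\sigma=\sigma_A$, such that the
following holds for all $t\in T(X)\otimes\C$.
\begin{description}
\item[(i)] If $q(t)\neq0$, then $\omega_t$ is non-degenerate.
\item[(ii)] If $q(t)=0$, then the kernel of $\omega_t$ in
$V\otimes\C$ has dimension at least $2n$.
\end{description}
\end{proposition}

\begin{pf}
The quotient $H^2(\Gamma,\Q)/\pi^*H^2(A,\Q)$ is spanned by the
exceptional divisors, so it has type $(1,1)$. The map from $T(X)$ to
this quotient induced by $f^*$ is a morphism of Hodge structures which
kills $\sigma$. By minimality of $T(X)$, it is zero. Hence we can define
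$\omega_t$ by
\[ f^*t=\pi^*\omega_t. \]
Both $f^*$ and $\pi^*$ are injective ring homomorphisms, because $f$ and
$\pi$ have non-zero degree. Thus $\omega_t^k=0$ if and only if $t^k=0$.

If $q(t)\neq0$, Theorem \ref{fujiki} gives $\omega_t^{2n}\neq0$, which
is (i). If $q(t)=0$, it gives $\omega_t^{n+1}=0$. Then $\omega_t$ has
rank at most $2n$, which is (ii).
\end{pf}

\subsection{The ramification divisor}

\begin{proposition}\label{codim2}
The torus $A$ contains a closed subvariety of dimension $2n-2$.
\end{proposition}

\begin{pf}
The forms $\sigma^n$ and $\sigma_A^n$ vanish nowhere. By \eqref{forms},
the maps $f$ and $\pi$ have the same critical locus $R$, which is the
exceptional divisor of $\pi$.

Suppose that $f(R)$ has codimension at least 2. Then $X\setminus f(R)$
is simply connected, and over this set $f$ is a connected unramified
covering. So $f$ is bimeromorphic. This is impossible, since $b_1(X)=0$
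and $b_1(\Gamma)=4n$.

Hence some component $E$ of $R$ maps onto a divisor $D\subset X$. A
symplectic form restricted to a hyperplane has rank $2n-2$, so
$\sigma^{n-1}$ is non-zero on the smooth part of $D$. Therefore
$f^*\sigma^{n-1}=\pi^*\sigma_A^{n-1}$ is non-zero on $E$, and
$\dim\pi(E)\geq2n-2$. Equality holds because $E$ is exceptional.
\end{pf}

\begin{corollary}\label{algebraic}
If $A$ is simple and $n\geq2$, then $A$ and $X$ are projective.
\end{corollary}

\begin{pf}
By Proposition \ref{codim2}, there is an irreducible subvariety
$Z\subset A$ with $0<\dim Z<\dim A$. A subvariety of a torus which is
not invariant under a positive-dimensional subtorus is of general type
(\cite{U}, Theorem 10.9). Thus $Z$ is Moishezon, and the Albanese torus
of its resolution is an abelian variety. It maps non-trivially to $A$,
and hence onto $A$. So $A$ is an abelian variety, and $X$ is projective
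by Lemma \ref{reduce}.
\end{pf}

\section{The Clifford action on the homology of a torus}\label{s4}

We keep the notation of Section \ref{s3}, and assume that $X$ is
projective. Put $T=T(X)$ and $r=\dim T$. Choose an orthogonal basis
$t_0,\dots,t_{r-1}$ of $T$ in which $t_0,t_1$ have positive square and
the other vectors have negative square.

\subsection{Construction of the action}

The form $\omega=\omega_{t_0}$ is a rational symplectic form on $V$. For
$t\in T$, define $S_t\in\End(V)$ by
\[ \omega_t(x,y)=\omega(S_tx,y). \]
We extend this notation to $T\otimes\C$ by linearity. Then $S_{t_0}=1$.
Since $\omega_t$ and $\omega$ are both alternating, $S_t$ is
self-adjoint with respect to $\omega$.

Write $\sigma=u+\sqrt{-1}\,v$ with $u,v\in T\otimes\R$, and put
\[ J=-u^{-1}v\in\Cl^+(T)\otimes\R. \]
Left multiplication by $J$ is a complex structure on
$\Cl^+(T)\otimes\R$. The corresponding torus, defined up to isogeny, is
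{\bf the Kuga--Satake variety} of $T$.

\begin{proposition}\label{action}
There is a $\Cl^+(T)$-module structure on $V$ in which $t_0^{-1}t$ acts
as $S_t$ for all $t\in T$. The element $J$ acts on $V\otimes\R$ as the
complex structure $I$ of $A$.
\end{proposition}

\begin{pf}
The first assertion follows the argument of \cite{SV}. Let
$t\in t_0^\perp$ satisfy $q(t)\neq0$, and choose $\mu\in\C$ with
$\mu^2=-q(t)/q(t_0)$. The two vectors $t\mp\mu t_0$ are isotropic. By
Proposition \ref{pullback} (ii), the kernels of $S_t\mp\mu$ have
dimension at least $2n$ each. Since $\mu\neq0$ and $\dim V=4n$, they
span $V\otimes\C$. Thus
\begin{equation}\label{square}
 S_t^2=-\frac{q(t)}{q(t_0)}.
\end{equation}
This identity is polynomial in $t$, so it holds for all
$t\in t_0^\perp$. Theorem \ref{cliff} (i) gives the module structure.

The form $\sigma_A=\omega_u+\sqrt{-1}\,\omega_v$ has type $(2,0)$, that
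is, $\sigma_A(Ix,y)=\sqrt{-1}\,\sigma_A(x,y)$. Taking real parts, we get
$\omega_u(Ix,y)=-\omega_v(x,y)$, or $S_uI=-S_v$. Therefore
$I=-S_u^{-1}S_v$, and this is the action of
$-(t_0^{-1}u)^{-1}(t_0^{-1}v)=J$.
\end{pf}

\begin{corollary}\label{KS}
Every $\Cl^+(T)$-submodule of $V$ is the first homology of a subtorus of
$A$. The simple factors of $A$ are isogenous to factors of the
Kuga--Satake variety of $T$.
\end{corollary}

\begin{pf}
A submodule is a rational subspace whose real span is preserved by $I$,
and so it defines a subtorus. The algebra $\Cl^+(T)$ is semisimple.
Hence $V$ is isomorphic to a direct sum of left ideals of $\Cl^+(T)$.
This isomorphism commutes with $J$, so it respects the complex
structures.
\end{pf}

\subsection{A bound on the transcendental rank}

\begin{proposition}\label{div}
The number $4n$ is divisible by $2^{\lfloor r/2\rfloor}$. Equivalently,
$r\leq2a+5$, where $2^a$ is the largest power of 2 dividing $n$.
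\end{proposition}

\begin{pf}
For odd $r$ this follows from Theorem \ref{cliff} (ii).

Let $r$ be even. Then $V\otimes\C$ is a sum of copies of two simple
modules of dimension $2^{r/2-1}$, and we have to show that their
multiplicities are equal. Put
\[ z=S_{t_1}S_{t_2}\cdots S_{t_{r-1}}. \]
This is a non-zero multiple of the action of $t_0t_1\cdots t_{r-1}$. By
Theorem \ref{cliff} (iii), it suffices to show that $z$ has trace zero.

The factors of $z$ anticommute. Reversing their order multiplies $z$ by
$\varepsilon=(-1)^{(r-1)(r-2)/2}$. The factors are self-adjoint, so the
adjoint of $z$ is $\varepsilon z$.

If $r\equiv0\pmod4$, then $\varepsilon=-1$. An operator and its adjoint
have the same trace, so the trace of $z$ vanishes.

If $r\equiv2\pmod4$, then $\varepsilon=1$, and \eqref{square} gives
\[ z^2=\prod_{i=1}^{r-1}\left(-\frac{q(t_i)}{q(t_0)}\right). \]
Exactly one factor, the one with $i=1$, is negative. A real operator
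whose square is a negative scalar has trace zero.
\end{pf}

\subsection{Orthogonal decomposition}

\begin{lemma}\label{orth}
The module $V$ is a direct sum of submodules $V_i$ which are pairwise
orthogonal with respect to all the forms $\omega_t$. They can be chosen
so that each $\dim V_i$ is a power of 2, not less than 4.
\end{lemma}

\begin{pf}
The image of $\Cl^+(T)$ in $\End(V)$ is generated by self-adjoint
operators. Hence the $\omega$-orthogonal complement $W^\perp$ of a
submodule $W$ is a submodule.

Take $W$ simple. Then $\omega|_W$ is either non-degenerate or zero. In
the first case put $V_1=W$. In the second case, choose a simple
submodule $W'\not\subset W^\perp$. The pairing between $W$ and $W'$ is
perfect, because its two kernels are proper submodules. As $W$ is
isotropic, $\omega$ is non-degenerate on $V_1=W\oplus W'$, and
$\dim V_1=2\dim W$. In both cases $\dim V_1$ is a power of 2, by Claim
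\ref{modules}. Repeat the argument with $V_1^\perp$ in place of $V$.

The summands so obtained are orthogonal for all $\omega_t$, since $S_t$
preserves them. In particular $\sigma_A$ is symplectic on the subtorus
defined by $V_i$. Therefore $\dim V_i$ is divisible by 4.
\end{pf}

\section{Simple tori}\label{s5}

\subsection{The dimension}

\begin{theorem}\label{simple}
Let $X$ be a hyperk\"ahler manifold of dimension $2n\geq4$, dominated by
a simple torus $A$. Then $X$ is projective, $n=2^a$ for an integer $a$,
and
\[ 2a+2\ \leq\ b_2(X)-\rho(X)\ \leq\ 2a+5. \]
In particular, $b_2(X)\geq2a+3$.
\end{theorem}

\begin{pf}
By Lemma \ref{reduce}, $\dim A=2n$. By Corollary \ref{algebraic}, $X$ is
projective, so Section \ref{s4} applies. Corollary \ref{KS} shows that
$V$ is a simple $\Cl^+(T)$-module. By Claim \ref{modules}, its dimension
$4n$ is a power of 2, say $2^{a+2}$, and $a+2\leq\lfloor r/2\rfloor+1$.
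This gives $r\geq2a+2$. The upper bound is Proposition \ref{div}.
Finally, $\rho(X)\geq1$.
\end{pf}

\subsection{The known deformation types}

\begin{theorem}\label{known}
In the situation of Theorem \ref{simple}, the manifold $X$ is not of
type OG6 or OG10. If it is of type $\Kum_n$, then $n=2$. If it is of
type $K3^{[n]}$, then $n\leq512$.
\end{theorem}

\begin{pf}
The numbers 6 and 10 are not powers of 2.

In the other two cases, let $\Lambda$ be the rational span of the
unimodular lattice on the right of \eqref{lattices}. Since
$E_8\otimes\Q\cong\langle1\rangle^8$, Theorem \ref{cliff} (v) gives
\[ \Cl^+(\Lambda)\cong\Mat_N(\Q)\times\Mat_N(\Q), \]
with $N=8$ for $\Kum_n$ and $N=2^{11}$ for $K3^{[n]}$. The subalgebra
$\Cl^+(T)\subset\Cl^+(\Lambda)$ thus acts faithfully on
$\Q^N\oplus\Q^N$, preserving both summands. A faithful module over a
semisimple algebra contains every simple module. Hence the simple module
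$V$ embeds into one of the two summands, and $4n\leq N$.
\end{pf}

\begin{remark}
If $\dim X>4$, Theorem \ref{simple} gives $b_2(X)\geq7$. Engel and
Marquand (\cite{EM}) outline an argument that all hyperk\"ahler
manifolds with $b_2\geq5$ are of known type; they do not claim to
present a complete proof. We do not use this statement. Together with
Theorem \ref{known}, it would imply that no hyperk\"ahler manifold of
dimension greater than 1024 is dominated by a simple torus.
\end{remark}

\section{Abelian surfaces and their powers}\label{s6}

\subsection{Manifolds of dimension $4k+2$}

An isogeny $B'\to B$ of abelian surfaces of degree $d$ multiplies the
intersection form by $d$, and isogenies of all degrees exist. It follows
that for each positive $c\in\Q$, the Hodge structure $T(B)$, with its
form multiplied by $c$, is Hodge isometric to $T(B')$ for some $B'$
isogenous to $B$.

\begin{theorem}\label{odd}
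Fix an odd number $n$. Up to Hodge isometry, the spaces $T(X)$, where
$X$ is a projective hyperk\"ahler manifold of dimension $2n$ dominated
by a torus, are exactly the spaces $T(B)$ of abelian surfaces.
\end{theorem}

\begin{pf}
Let $A$ dominate $X$, with $\dim A=2n$. The number $4n$ is not divisible
by 8, so some summand $V_i$ in Lemma \ref{orth} has dimension 4. Let
$B\subset A$ be the corresponding abelian surface. Consider the rational
quadratic form
\[ p(t)=\int_B\omega_t^2 \]
on $T(X)$. If $t\in T(X)\otimes\C$ and $q(t)\neq0$, then $\omega_t$ is
non-degenerate on the orthogonal summand $V_i\otimes\C$, so $p(t)\neq0$.
Thus the quadric $\{p=0\}$ is contained in $\{q=0\}$.

For $r\geq3$ the second quadric is irreducible, and so $p=cq$ for some
$c\in\Q$. For $r=2$ the same holds, because $p$ and $q$ both vanish on
$\sigma$ and $\bar\sigma$. Evaluating on the real part of $\sigma$, we
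find $c>0$. The map $t\mapsto\omega_t|_B$ is therefore an injective
morphism of Hodge structures which multiplies the form by $c$. Its image
is $T(B)$, by minimality. Replacing $B$ by an isogenous surface, we
remove the factor $c$.

Conversely, $B^n$ dominates $X=\Km(B)^{[n]}$, and $T(X)$ is $T(B)$ with
its form multiplied by 2. This factor is again removed by an isogeny.
\end{pf}

\subsection{Manifolds of type $K3^{[n]}$}

We use three known results. The first combines the Torelli theorem
(\cite{Mar}, Section 9) with the theory of moduli spaces of sheaves
(\cite{Y1}, \cite{Y2}).

\begin{theorem}\label{torelli}
To a manifold $X$ of type $K3^{[n]}$, $n\geq2$, one associates an even
unimodular lattice $\widetilde H(X)$ of signature $(4,20)$, with a
weight 2 Hodge structure, and a primitive $(1,1)$-class $w$ of square
$2n-2$, defined up to sign, such that $w^\perp=H^2(X,\Z)$. Two manifolds
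with Hodge isometric pairs $(\widetilde H,w)$ are bimeromorphic.

Let $S$ be a projective K3 surface with Mukai lattice $\widetilde H(S)$.
The pair associated with $S^{[n]}$ is $(\widetilde H(S),(1,0,1-n))$. Let
$L$ be a primitive nef class on $S$ with $L^2=2n-2$, and let
$\chi\neq0$. For a generic polarization, the moduli space of stable
sheaves with Mukai vector $(0,L,\chi)$ is of type $K3^{[n]}$, and its
pair is $(\widetilde H(S),(0,L,\chi))$.
\end{theorem}

\begin{theorem}[\cite{SD}]\label{saintdonat}
Let $L$ be a nef line bundle on a K3 surface, with $L^2=2n-2>0$. Then
$\dim|L|=n$. Either the general member of $|L|$ is a smooth connected
curve of genus $n$, or there is a curve $F$ with $F^2=0$ and
$F\cdot L=1$.
\end{theorem}

\begin{theorem}[\cite{Mo}, \cite{Ma}]\label{sandwich}
Let $S$ be a projective K3 surface. If $T_\Z(S)$ is Hodge isometric to
$T_\Z(B)$ for an abelian surface $B$, then $\Km(B)$ dominates $S$. Such
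a surface $B$ exists if $T_\Z(S)$ has rank at most 3.
\end{theorem}

\begin{lemma}\label{power}
Let $X$ be a projective manifold of type $K3^{[n]}$, $n\geq2$, with
$\dim T(X)\leq5$. Then $X$ is dominated by $S^n$ for a projective K3
surface $S$ such that $T_\Z(S)$ is Hodge isometric to $T_\Z(X)$.
\end{lemma}

\begin{pf}
The N\'eron--Severi lattice of $X$ is even and indefinite, of rank at
least 18. It is the orthogonal complement of $T_\Z(X)\oplus\Z w$ in the
unimodular lattice $\widetilde H(X)$, so its discriminant group is
generated by at most 6 elements. An even indefinite lattice whose rank
exceeds the number of such generators by at least 3 contains $U$ as an
orthogonal summand (\cite{N}, Corollary 1.13.5).

By surjectivity of the period map, the complement of this $U$ in
$\widetilde H(X)$ is $H^2(S,\Z)$ for a K3 surface $S$. It contains $w$
and $T_\Z(X)$, so $S$ is projective and $T_\Z(S)=T_\Z(X)$. After a change
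of sign and reflections in $(-2)$-curves, $w$ becomes a nef class $L$.
Thus
\[ (\widetilde H(X),w)\cong(\widetilde H(S),(0,L,0))
 \cong(\widetilde H(S),(0,L,2n-2)), \]
where the second isometry is multiplication by $\exp(L)$. We consider
the two cases of Theorem \ref{saintdonat}.

Suppose that $F^2=0$ and $F\cdot L=1$. Then $F$ and $w$ span a
hyperbolic plane of $(1,1)$-classes. Its complement is $H^2(S',\Z)$ for
a projective K3 surface $S'$ with the same transcendental lattice, and
\[ (\widetilde H(X),w)\cong(\widetilde H(S'),(1,0,1-n)). \]
By Theorem \ref{torelli}, $X$ is birational to $(S')^{[n]}$, which is
dominated by $(S')^n$.

Suppose that the general curve $C\in|L|$ is smooth. By Theorem
\ref{torelli}, $X$ is birational to the space of pairs $(C,M)$, where
$C\in|L|$ is smooth and $M\in\Pic^{3n-3}(C)$. Since $L|_C=K_C$, no other
member of $|L|$ passes through $n$ general points of $C$. The
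$2n$-dimensional variety of tuples $(C,x_1,\dots,x_n)$, with $x_i\in C$,
is therefore birational to $S^n$. Send such a tuple to
\[ \bigl(C,\ \mathcal O_C(x_1+\dots+x_{n-1}+(2n-2)x_n)\bigr). \]
For fixed $C$ and general $x_i$, the image of the differential of
$C^n\to\Pic^{3n-3}(C)$ is spanned by $n$ general points of the canonical
image of $C$. Hence this differential is surjective, and the map
$S^n\dashrightarrow X$ is dominant.
\end{pf}

\begin{theorem}\label{converse}
Let $X$ be a projective manifold of type $K3^{[n]}$, $n\geq2$. If
$T_\Z(X)$ is Hodge isometric to $T_\Z(B)$ for an abelian surface $B$,
then $B^n$ dominates $X$. Such a surface $B$ exists if $\rho(X)\geq20$.
\end{theorem}

\begin{pf}
In both cases $\dim T(X)\leq5$, so Lemma \ref{power} provides a K3
surface $S$ and a dominant map $S^n\dashrightarrow X$. If
$\rho(X)\geq20$, then $T_\Z(S)$ has rank at most 3, and $B$ exists by
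Theorem \ref{sandwich}. The same theorem shows that $B$ dominates $S$.
Hence $B^n$ dominates $X$.
\end{pf}

{\small
\begin{thebibliography}{KSV}

\bibitem[B]{B} A. Beauville, {\it Vari\'et\'es k\"ahl\'eriennes dont la
premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[EM]{EM} P. Engel, L. Marquand, {\it Classification of
hyperk\"ahler manifolds}, in: Report on the first Jane Street Math+AI
Workshop, arXiv:2612.50916.

\bibitem[F]{F} A. Fujiki, {\it On the de Rham cohomology group of a
compact K\"ahler symplectic manifold}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[GV]{GV} B. van Geemen, C. Voisin, {\it On a conjecture of
Matsushita}, Int. Math. Res. Not. (2016).

\bibitem[KK]{KK} L. Kamenova, A. Kumar, {\it Correspondences for
hyperk\"ahler varieties with large Picard numbers}, arXiv:2607.09622.

\bibitem[KSV]{KSV} N. Kurnosov, A. Soldatenkov, M. Verbitsky,
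{\it Kuga--Satake construction and cohomology of hyperk\"ahler
manifolds}, Adv. Math. 351 (2019).

\bibitem[L]{L} T. Y. Lam, {\it Introduction to quadratic forms over
fields}, Graduate Studies in Mathematics 67, AMS, 2005.

\bibitem[Ma]{Ma} S. Ma, {\it On K3 surfaces which dominate Kummer
surfaces}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem[Mar]{Mar} E. Markman, {\it A survey of Torelli and monodromy
results for holomorphic-symplectic varieties}, in: Complex and
differential geometry, Springer, 2011.

\bibitem[Mo]{Mo} D. Morrison, {\it On K3 surfaces with large Picard
number}, Invent. Math. 75 (1984).

\bibitem[N]{N} V. Nikulin, {\it Integral symmetric bilinear forms and
some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[Pr]{Pr} P. Engel, J. Hotchkiss, K. Kemboi, L. Marquand,
A. Perry, S. Schreieder, {\it Open problems in algebraic geometry
arising from AI-assisted exploration}, in: Report on the first Jane
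Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[SD]{SD} B. Saint-Donat, {\it Projective models of K-3
surfaces}, Amer. J. Math. 96 (1974).

\bibitem[SV]{SV} A. Soldatenkov, M. Verbitsky, {\it $k$-symplectic
structures and absolutely trianalytic subvarieties in hyperk\"ahler
manifolds}, J. Geom. Phys. 92 (2015).

\bibitem[U]{U} K. Ueno, {\it Classification theory of algebraic
varieties and compact complex spaces}, Lecture Notes in Math. 439,
Springer, 1975.

\bibitem[V1]{V1} M. Verbitsky, {\it Cohomology of compact hyperk\"ahler
manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

\bibitem[V2]{V2} M. Verbitsky, {\it Transcendental Hodge algebra},
Selecta Math. 23 (2017).

\bibitem[Y1]{Y1} K. Yoshioka, {\it Moduli spaces of stable sheaves on
abelian surfaces}, Math. Ann. 321 (2001).

\bibitem[Y2]{Y2} K. Yoshioka, {\it Stability and the Fourier--Mukai
transform II}, Compos. Math. 145 (2009).

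\end{thebibliography}}

\end{document}
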